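\documentclass[10pt]{article}
\usepackage{mathpazo,a4wide,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exl}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Con}{\operatorname{Con}}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textsc{Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\title{Random perfect information games with Borel payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Flesch, Predtetchinski and Suomala studied zero-sum games on a Galton--Watson tree with randomly assigned players, where the payoff is the least capacity met during play. They described the law of the value by a fixed point, and determined when Player I can secure a given payoff with positive probability. We extend both theorems to Borel payoffs. For every primitive distribution and every Borel payoff, the probability that Player I can secure $k$ is the supremum of the subsolutions, and the infimum of the supersolutions, of a value generating operator. When the payoff is a Borel function of independent labels, capped by the least capacity, we give a necessary and sufficient condition for this probability to be positive. In the supercritical case the probability is comparable, uniformly over all payoffs, to a hitting probability in a one-player problem. Under a variance condition it is comparable to an explicit potential-theoretic quantity. As a consequence we find the law of the value for all shift-invariant functions of the labels, including the long-run average.
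\end{abstract}

\noindent\textbf{Keywords:} Zero-sum game, Borel determinacy, Galton--Watson tree, polar set, long-run average.\medskip

\noindent\textbf{MSC2020 classification codes:} Primary: 91A70, 91A25. Secondary: 60J80, 60J45, 03E15.

\tableofcontents

\section{Introduction}
A zero-sum game of perfect information with a bounded Borel payoff has a value (Martin \cite{Martin75}). For a single game, little can be said about what the value is. More can be said if the game is drawn at random and shown to both players, and one asks for the law of its value.

Flesch, Predtetchinski and Suomala \cite{FPS} proposed such a model. Every node of a Galton--Watson tree carries an active player and a capacity, and Player I receives the infimum of the capacities along the play. Their main results are Theorems 4.6 and 4.7 of \cite{FPS} (we use the arXiv numbering). The first identifies $\PP(v<k)$ as the least fixed point of a function on $[0,1]$. The second gives three conditions that together are equivalent to $\PP(v\geq k)=0$; the essential one is $d(k)\leq1$, for an explicit mean $d(k)$. The proofs use two features of the payoff. It is upper semicontinuous, so finite truncations converge. It also has no memory, so the recursion is one-dimensional. We dispense with both features.

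Most other work on random game trees concerns a particular payoff. Holroyd and Martin \cite{HM} study combinatorial games, while Arieli and Babichenko \cite{AB} and Martin and Stasi\'nski \cite{MS} place independent payoffs at the leaves. Sums of independent rewards under alternating moves are treated by Devroye and Kamoun \cite{DK}, by Attia, Lichev, Mitsche, Saona and Ziliotto \cite{Attia}, and by Angel, Ray and Spinka \cite{ARS}. Kriechbaum, Ryzhik and Zeitouni \cite{KRZ} consider finite-horizon sums under random voting rules, which include a random choice between maximum and minimum. Michalewski and Mio \cite{MM} compute probabilities for the conditions defined by game automata.

General target sets are well understood when there is only one player. Evans \cite{Evans}, Lyons \cite{Lyons} and Pemantle and Peres \cite{PP95} use potential theory to decide whether a labelled tree has a branch with labels in a given set. We know of no earlier result of this kind for two opposing players.\medskip

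\noindent\textsc{The model:} We take the model of \cite{FPS} and attach one more mark, a label, to each node. The payoff is the minimum of the capacities visited and of an arbitrary Borel function $g$ of the sequence of labels. The choice $g\equiv\infty$ gives back \cite{FPS}. A label may record all the other marks of its node, so every bounded non-negative Borel function of the marks along the play is covered. We study the probability $\beta(k)$ that Player I can secure a payoff of at least $k$.\medskip

\noindent\textsc{The results:} There are three main theorems, followed by corollaries.\medskip

\noindent\textsc{I. The main results:} Theorem \ref{thm.fixed} holds with no assumptions. It expresses $\beta(k)$ both as a supremum over subsolutions and as an infimum over supersolutions of an operator acting on functions of the history. For $g\equiv\infty$ this is the fixed point theorem of \cite{FPS}.

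Theorem \ref{thm.con} bounds $\beta(k)$ above and below by explicit multiples of a quantity that we call the conductance of the set $\{g\geq k\}$. The labels may be correlated with the other marks, subject to uniform conditions on two conditional moments.

Theorem \ref{thm.criterion} decides whether $\beta(k)>0$ for every Borel $g$, when the label is independent of the other marks. It needs no moment assumption, and for $g\equiv\infty$ it is the criterion of \cite{FPS}. Its central case is $d(k)>1$. There, apart from wins at end nodes, $\beta(k)$ is at most a constant times the probability that Player I wins without ever giving her opponent a choice. The constant does not depend on $g$. Corollary 7.3 of \cite{FPS} says, for $g\equiv\infty$, that these two probabilities vanish together.\medskip

\noindent\textsc{II. Corollaries:} For independent labels and shift-invariant $g$ we determine the law of the value. If the capacities never bind and there are no end nodes, it has at most two atoms. For the long-run average we compute the atoms and their weights. In an escape model, the value is that of \cite{FPS} capped at a constant.\medskip

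\noindent\textsc{Sources of the methods:} Universal measurability of the set of parameters at which a player wins a Borel game is known; see Feng, Magidor and Woodin \cite{FMW} and Kastner and Lyons \cite{KL}. Lemma \ref{lem.borel} uses the auxiliary game method of \cite{KL} and of Kechris \cite{Kechris78}, and we prove it because we need the strategies too. Approximating a Borel winning set by closed ones is familiar from Blackwell games (Martin \cite{Martin98}; Ashkenazi-Golan, Flesch, Predtetchinski and Solan \cite{AFPS}). The lower bound in Theorem \ref{thm.con} is the second moment argument of the one-player theory. The idea of bounding solutions of a tree recursion by a capacity appears in \cite{Lyons} and in Pemantle and Peres \cite{PP10}. The avoidance game comes from \cite{FPS}.\medskip

Section \ref{sec.model} sets up the model, and Section \ref{sec.examples} previews the results on two examples. The main theorems are proved in Section \ref{sec.main} and the corollaries in Section \ref{sec.cor}. Section \ref{sec.disc} examines the hypotheses and says what remains open.

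\section{Random games with Borel payoffs}\label{sec.model}
\noindent\textbf{The primitive distribution:} Let $\N=\{0,1,\dots\}$, let $\N_+=\{1,2,\dots\}$, and let $\Lambda$ be a Polish space. Fix a Borel probability measure $p$ on $S=\{\I,\II\}\times[0,\infty)\times\N\times\Lambda$. The coordinates $\iota,\gamma,\xi,\lambda$ are the active player, the capacity, the number of children and the \emph{label}. We write $\E$ for expectation and $\mu$ for the law of $\lambda$. The labels are called \emph{independent} if $\lambda$ is independent of $(\iota,\gamma,\xi)$. The joint law of the latter three is always arbitrary.\medskip

\noindent\textbf{Games:} Let $H$ be the set of finite sequences in $\N_+$, with root $\oslash$, and let $|h|$ be the length of $h$. A \emph{game} is a point $\omega$ of the Polish space $\Omega=S^H$. We equip $\Omega$ with the completed product measure $\PP=p^{\otimes H}$. The tree $T_\omega$ contains $\oslash$, and it contains $(h,j)$ exactly when $h\in T_\omega$ and $j\leq\xi_\omega(h)$. The subgame at $h$ is the shifted array $\omega(h)$. The mark of the root and the subgames $\omega(1),\omega(2),\dots$ are independent, and each subgame has law $\PP$.\medskip

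\noindent\textbf{Payoffs and the value:} Both players see $\omega$. Starting from the root, the active player at the current node selects a child, for as long as there is one. Fix a Borel function $g:\bigcup_{n\geq1}\Lambda^n\cup\Lambda^\N\to[0,\infty]$. A finite or infinite play $h_0,h_1,\dots$ gives Player I, the maximizer, the payoff
\[
u=\min\Big\{\inf_t\gamma_\omega(h_t),\ g\big(\lambda_\omega(h_0),\lambda_\omega(h_1),\dots\big)\Big\}.
\]
Each game has a value $v=v_\omega$ by \cite{Martin75}. A strategy of Player I is \emph{$k$-optimal} if it guarantees $u\geq k$. Let $\beta(k)$ be the probability that she has such a strategy; this event is measurable by Lemma \ref{lem.borel}. The function $\beta$ determines the law of $v$, since $\PP(v\geq k)=\lim_{c\uparrow k}\beta(c)$ for $k>0$. In the model of \cite{FPS} optimal strategies exist, so there $\beta(k)=\PP(v\geq k)$.\medskip

\noindent\textbf{Winning sets:} Fix $k>0$ and put $W=\{g\geq k\}$. Call a node \emph{terminal} if $\xi=0$ or $\gamma<k$, and stop play at the first terminal node. Player I wins a finite play if its last node has $\gamma\geq k$ and its label sequence lies in $W$. She wins an infinite play if its label sequence lies in $W$. Player II wins all other plays. The $k$-optimal strategies are then the winning ones. Any Borel set $W$ can arise in this way, and we write $\beta(W)$ for the probability that Player I has a winning strategy.

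A \emph{history} is an element of $\cA=\bigcup_{n\geq0}\Lambda^n$, and $\varnothing$ is the empty history. The history $a_\omega(h)\in\Lambda^{|h|}$ of a node $h$ lists the labels of its strict ancestors. Concatenation is written as juxtaposition, and $W_a=\{z:az\in W\}$. For $z=(z_1,z_2,\dots)$ we put $z|n=(z_1,\dots,z_n)$.\medskip

\noindent\textbf{Avoidance trees:} For $i\in\{\I,\II\}$ let
\[
\xi_i=\xi\,1_{\{\gamma\geq k\}}1_{\{\iota=i\}\cup\{\xi=1\}},\qquad d_i=\E\xi_i\in[0,\infty],\qquad r=p(\gamma\geq k,\ \xi\geq1).
\]
Thus $d_\I$ is the parameter $d(k)$ of \cite{FPS}. Let $T^i$ be the subtree of $T_\omega$ obtained by using $\xi_i$ in place of $\xi$. For Borel $W\subseteq\Lambda^\N$, let $\pi_i(W)$ be the probability that $T^i$ has an infinite branch whose label sequence lies in $W$.

Along a branch of $T^\I$ Player II never has a choice, so $\pi_\I(W)\leq\beta(W)$. Moreover, $\pi_\I(W)$ equals $\beta(W)$ computed for the distribution $p'$ obtained from $p$ by resetting $\gamma$ to $0$ on $\{\iota=\II,\xi\geq2\}$. This is the avoidance game of \cite{FPS}.\medskip

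\noindent\textbf{Conductance:} Fix a regular conditional distribution of $(\iota,\gamma,\xi)$ given $\lambda$, and put
\[
d(l)=\E(\xi_\I\mid\lambda=l),\qquad r(l)=p(\gamma\geq k,\ \xi\geq1\mid\lambda=l),\qquad D_n(z)=d(z_1)\cdots d(z_n).
\]
Suppose that $d(l)$ is finite. For a probability measure $\nu$ on $\Lambda^\N$, let $\rho_n$ be the density with respect to $\mu^n$ of the law of $z|n$ under $\nu$. The \emph{energy} of $\nu$ and the \emph{conductance} of a Borel set $W\subseteq\Lambda^\N$ are
\[
\cE(\nu)=\sum_{n\geq0}\int\frac{\rho_n^2}{D_n}\,d\mu^n,\qquad \Con(W)=\sup\Big\{\frac1{\cE(\nu)}:\nu(W)=1\Big\}.
\]
Here $\rho_0=D_0=1$, $0/0=0$ and $\sup\emptyset=0$, and the energy is infinite if some density does not exist. When the weight $d(l)$ is a constant $d$, we write $\Con_d$. Potential theorists would call this quantity a capacity, but that word already refers to $\gamma$.

\section{Two examples}\label{sec.examples}
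The claims in this section follow from Theorem \ref{thm.criterion} and Corollaries \ref{cor.shift} and \ref{cor.mean}.

\begin{exl}\label{exl.series}\rm
Suppose that the labels are independent, that $d=d_\I>1$, and that $\E\xi_\I^2<\infty$. Let $W=B_1\times B_2\times\cdots$ with $\mu(B_t)>0$, so that Player I faces a constraint that changes over time. If $\nu(W)=1$, the Cauchy--Schwarz inequality gives $\int\rho_n^2\,d\mu^n\geq\prod_{t\leq n}\mu(B_t)^{-1}$. Equality holds for the product of the measures $\mu(\cdot\mid B_t)$. Hence
\[
\beta(W)>0\quad\Longleftrightarrow\quad\sum_{n\geq0}\ \prod_{t=1}^n\frac1{d\,\mu(B_t)}<\infty .
\]
For $B_t=\Lambda$ this is the geometric series behind the condition $d(k)>1$ of \cite{FPS}. The test also settles borderline cases. If $\mu(B_t)=(1+c/t)/d$ for large $t$, then $\beta(W)>0$ exactly when $c>1$.
\end{exl}

\begin{exl}\label{exl.mean}\rm
Take the complete ternary tree, and give each node to Player I with probability $q$. Let the labels be independent fair bits, and let the payoff be the lower limit of their averages. Then $d_\I=3q$ and $d_\II=3(1-q)$. For $1<d<2$, let $c(d)\in(\frac12,1)$ solve
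\[
c\log c+(1-c)\log(1-c)=\log(d/2).
\]
The value is almost surely $0$ if $q\leq\frac13$, and almost surely $1$ if $q\geq\frac23$. For $\frac13<q<\frac23$,
\[
\PP\big(v=c(3q)\big)=3q-1,\qquad \PP\big(v=1-c(3-3q)\big)=2-3q.
\]
At $q=\frac12$ the value is about $0.916$ or about $0.084$, with equal probabilities. By contrast, under alternating moves the average value has a deterministic limit \cite{DK,Attia}.
\end{exl}

\section{The distribution of the value}\label{sec.main}
The first three subsections develop the tools, and the fourth contains the theorems. Throughout, $k>0$ and the Borel set $W$ are fixed.

\subsection{The value generating operator}
For a Borel function $x:\cA\to[0,1]$, define $\Phi x(a)=\E(1_{\{\gamma\geq k\}}\varphi)$, where
\[
\varphi=\begin{cases}
1_W(a\lambda)&\text{if }\xi=0,\\
1-(1-x(a\lambda))^\xi&\text{if }\xi\geq1\text{ and }\iota=\I,\\
x(a\lambda)^\xi&\text{if }\xi\geq1\text{ and }\iota=\II.
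\end{cases}
\]
The operator $\Phi$ is monotone, preserves Borel measurability, and is continuous under pointwise convergence of sequences. A Borel function $x:\cA\to[0,1]$ is called
\begin{itemize}
\item a \emph{lower function} if $x\leq\Phi x$ and, for each $z\in\Lambda^\N\setminus W$, we have $x(z|n)=0$ for all large $n$;
\item an \emph{upper function} if $x\geq\Phi x$ and, for each $z\in\Lambda^\N\cap W$, we have $x(z|n)=1$ for all large $n$.
\end{itemize}
If $x$ is a lower or an upper function for $W$, then $b\mapsto x(ab)$ is one of the same kind for $W_a$.

For $s\in[0,1]$ put
\[
A(s)=\E\big(1-(1-s)^{\xi_\I}\big),\qquad B(s)=\E\big(1_{\{\iota=\II,\,\gamma\geq k,\,\xi\geq2\}}s^\xi\big),\qquad F=A+B.
\]
Let $F_l$ be defined like $F$, from the conditional distribution given $\lambda=l$. If $W\subseteq\Lambda^\N$, then
\begin{equation}\label{eq.Phi}
\Phi x(a)=\int F_l(x(al))\,\mu(dl).
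\end{equation}
For independent labels we may take $F_l=F$. Passing from $p$ to $p'$ replaces $F$ by $A$. When $r=1$ there are almost surely no terminal nodes, and exchanging the names of the players replaces $F(s)$ by $1-F(1-s)$.

\begin{lemma}\label{lem.F}
The function $F$ is continuous and non-decreasing, with $F(0)=0$ and $F(1)=r$. If $r>0$, it is positive on $(0,1]$. Moreover:
\begin{itemize}
\item[(i)] The function $F(s)/s$ is convex on $(0,1]$ and tends to $d_\I$ as $s\downarrow0$. Hence, if $d_\I<\infty$, then $F(s)\leq s\big((1-s)d_\I+sr\big)$.
\item[(ii)] If $d_\I\leq1$ and $F$ is not the identity, then $F(s)<s$ on $(0,1)$.
\item[(iii)] If $r=1$, then $d_\I+d_\II\geq2$, and $F$ is the identity if and only if $d_\I=d_\II=1$.
\item[(iv)] If $1<d_\I\leq\infty$, there is a constant $C\geq1$ such that $F(s)\leq C\,A(s/C)$ for all $s\in[0,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
The opening assertions are immediate from the definition.

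\textsc{Claim (i)}: We have
\begin{equation}\label{eq.A}
A(s)=s\,\E\sum_{j=0}^{\xi_\I-1}(1-s)^j .
\end{equation}
So $F(s)/s$ is a sum of non-negative multiples of the convex functions $(1-s)^j$, $j\geq0$, and $s^{n-1}$, $n\geq2$. Its limit at $0$ is $\E\xi_\I$. The inequality says that it lies below its chord.

\textsc{Claim (ii)}: By (i), $F(s)/s\leq1$. A convex function that attains its maximum at an interior point is constant.

\textsc{Claim (iii)}: If $r=1$, then $\xi_\I+\xi_\II=\max\{\xi,2\}$ almost surely, which gives the inequality. If $d_\I=d_\II=1$, it follows that $\xi\leq2$ almost surely. Then $F(s)/s$ is affine and equals $1$ at both ends. Conversely, $d_\I$ and $d_\II$ are the one-sided derivatives of $F$ at $0$ and at $1$.

\textsc{Claim (iv)}: For $j\geq1$ and $C\geq1$, the difference $(1-s/C)^j-(1-s)^j$ is non-negative. By Bernoulli's inequality it is also at least $(1-js/C)-(1-s)=s(1-j/C)$. So \eqref{eq.A} gives
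\[
C\,A(s/C)-A(s)\geq s^2\,\E\sum_{j=1}^{\xi_\I-1}(1-j/C)^+ .
\]
As $C\to\infty$, the expectation increases to
\[
\E(\xi_\I-1)^+=d_\I-A(1)>1-A(1)\geq B(1).
\]
Choose $C$ so that the expectation is at least $B(1)$. Since $B(s)\leq B(1)s^2$, the claim follows.
\end{proof}

\subsection{Measurable winning strategies}
We regard a strategy as an element of $\N_+^H$. We use Martin's theorem in its general form \cite[Theorem 20.5]{Kechris95}: a game on a non-empty pruned tree over an arbitrary set of moves is determined if its winning set is Borel for the product of the discrete topologies.

\begin{lemma}\label{lem.borel}
There are disjoint Borel sets $\Omega_\I,\Omega_\II\subseteq\Omega$ whose union has probability one, and a Borel map $\omega\mapsto\sigma_\omega$ on this union, such that $\sigma_\omega$ is a winning strategy of Player $i$ whenever $\omega\in\Omega_i$.
\end{lemma}
\begin{proof}
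We first put the games in alternating form. At each node, Player I and then Player II name a positive integer. If the active player named $j$, play moves to the child numbered $\min\{j,\xi\}$. The other integer is ignored, and so is everything after a terminal node. The set $Q$ of pairs $(\omega,(m_0,m_1,\dots))$ won by Player I is Borel. A winning strategy in this form yields one in the original game, by supplying $1$ for the opponent's ignored moves. This preserves Borel dependence on $\omega$.

Fix a compatible metric on $\Omega$. A \emph{condition} is a compact subset of $\Omega$ of positive probability. Every Borel set of positive probability contains conditions of arbitrarily small diameter.

Given a condition $K_{-1}$, consider the following auxiliary game. The players alternate, with Player I first. Move $n\geq0$ is a pair $(K_n,m_n)$, where $m_n\in\N_+$ and $K_n\subseteq K_{n-1}$ is a condition of diameter at most $2^{-n}$. The sets $K_n$ shrink to a point $\omega$, and Player I wins if $(\omega,(m_n))\in Q$. This pair depends continuously on the run. By Martin's theorem, some Player $i$ has a winning strategy $\tau$.

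Call a position \emph{ready} if it is consistent with $\tau$ and the opponent of Player $i$ is to move. Let $K(w)$ be the last condition of a position $w$, or $K_{-1}$ if $w$ is empty. For a ready $w$ and $m\in\N_+$, consider the ready positions obtained from $w$ by a move with integer $m$, followed by the reply of $\tau$. Among them choose a maximal family $\mathcal F(w,m)$ whose last conditions are pairwise disjoint. The family is countable, since conditions have positive probability. Its last conditions cover $K(w)$ up to a null set. Otherwise the opponent could play a condition inside the uncovered part, and the reply would enlarge the family.

Let $w_0$ be the shortest ready position. Starting from $w_0$ and repeatedly passing to members of the families $\mathcal F(w,m)$, we reach countably many positions. Remove from $K(w_0)$ all the associated uncovered sets. What remains is a Borel set $G\subseteq K_{-1}$ of positive probability.

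For $\omega\in G$, Player $i$ plays as follows. She starts from $w_0$, opening with its integer if $i=\I$, and maintains a position $w$ with $\omega\in K(w)$. When the opponent names $m$, she passes to the unique $w'\in\mathcal F(w,m)$ with $\omega\in K(w')$ and names the last integer of $w'$. The resulting run is consistent with $\tau$, and its conditions shrink to $\omega$. So this strategy wins in $\omega$. Each of its replies is constant on the pieces of a countable Borel partition of $G$, so the strategy is Borel in $\omega$.

Thus every Borel set of positive probability has a Borel subset of positive probability on which one player has a Borel family of winning strategies. A maximal disjoint family of such subsets is countable and covers almost all of $\Omega$.
\end{proof}

\subsection{The fenced game}
Truncation in time does not approximate a Borel game. We restrict the set of permitted histories instead. A \emph{fence} is a Borel set $\cK\subseteq\cA$, closed under taking prefixes, such that every $z\in\Lambda^\N$ with all its prefixes in $\cK$ belongs to $W$. Let $E^\cK$ be the event that Player I has a winning strategy under which every node that can be reached has its history in $\cK$.

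\begin{lemma}\label{lem.fence}
Let $\cK$ be a fence. Put $x_0=1_\cK$ and $x_{t+1}=1_\cK\,\Phi x_t$. Then $x_t$ decreases to a lower function $x^\cK$, and $x^\cK(\varnothing)=\PP(E^\cK)$.
\end{lemma}
\begin{proof}
Let $E_0(a)$ be $\Omega$ if $a\in\cK$, and empty otherwise. Let $E_{t+1}(a)$ be the event that $a\in\cK$, that the mark $(\iota,\gamma,\xi,\lambda)$ of the root has $\gamma\geq k$, and that one of the following holds:
\begin{itemize}
\item $\xi=0$ and $a\lambda\in W$;
\item $\xi\geq1$, $\iota=\I$, and $\omega(j)\in E_t(a\lambda)$ for some $j\leq\xi$;
\item $\xi\geq1$, $\iota=\II$, and $\omega(j)\in E_t(a\lambda)$ for all $j\leq\xi$.
\end{itemize}
By induction, these sets are jointly Borel in $(a,\omega)$ and decrease in $t$. By the independence of the subgames, $\PP(E_t(a))=x_t(a)$. Each node has finitely many children, so $E(a)=\bigcap_tE_t(a)$ satisfies the same recursion.

On $E(\varnothing)$, Player I can therefore keep the play at nodes $h$ with $\omega(h)\in E(a_\omega(h))$. Then all histories lie in $\cK$, and she wins at any terminal node. She also wins every infinite play, because $\cK$ is a fence. Conversely, a strategy as in the definition of $E^\cK$ shows by induction that $\omega\in E_t(\varnothing)$ for all $t$. Hence $E^\cK=E(\varnothing)$, and this event has probability $x^\cK(\varnothing)$.

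Passing to the limit gives $x^\cK=1_\cK\,\Phi x^\cK\leq\Phi x^\cK$. If $z\in\Lambda^\N\setminus W$, then some prefix of $z$ lies outside $\cK$, and so do all longer ones. Thus $x^\cK$ is a lower function.
\end{proof}

\begin{lemma}\label{lem.regular}
For each $\epsilon>0$ there is a fence $\cK$ with $\PP(E^\cK)\geq\beta(W)-\epsilon$.
\end{lemma}
\begin{proof}
Take $\Omega_\I$ and $\sigma$ from Lemma \ref{lem.borel}. By Lusin's theorem there is a compact set $L\subseteq\Omega_\I$, with $\PP(L)\geq\beta(W)-\epsilon$, on which $\omega\mapsto\sigma_\omega$ and all the indicators $1_{\{\gamma_\omega(h)\geq k\}}$ are continuous.

For $h\in H$, let $L_h$ be the set of $\omega\in L$ in which $h$ can be reached when Player I uses $\sigma_\omega$ and play stops at terminal nodes. Membership in $L_h$ depends on finitely many continuous functions with discrete values, so $L_h$ is compact. Each $\xi_\omega(h)$ is bounded on $L$. Hence the nodes $h$ with $L_h\neq\emptyset$ form a finitely branching tree. Put
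\[
\cK=\{a_\omega(h):h\in H,\ \omega\in L_h\}.
\]
This set is a countable union of compact sets, and it is closed under prefixes.

Suppose that all prefixes of $z\in\Lambda^\N$ lie in $\cK$. The sets
\[
L_h(z)=\{\omega\in L_h:a_\omega(h)=(z_1,\dots,z_{|h|})\}
\]
are compact and shrink as $h$ is extended. At every length, at least one of them is non-empty. K\"onig's lemma gives an infinite branch along which all of them are non-empty, and compactness gives a game $\omega$ that belongs to all of these. In $\omega$, the branch is an infinite play consistent with $\sigma_\omega$, and its label sequence is $z$. Since $\sigma_\omega$ is winning, $z\in W$.

So $\cK$ is a fence, and $L\subseteq E^\cK$ by construction.
\end{proof}

\subsection{The main results}
\begin{thm}\label{thm.fixed}
For every primitive distribution $p$, every $k>0$ and every Borel set $W$,
\[
\beta(W)=\sup\{x(\varnothing):x\text{ is a lower function}\}=\inf\{y(\varnothing):y\text{ is an upper function}\}.
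\]
\end{thm}
\begin{proof}
By Lemmas \ref{lem.fence} and \ref{lem.regular}, the supremum is at least $\beta(W)$.

Conversely, let $x$ be a lower function with $x(\varnothing)>0$. Let $\cK$ consist of the histories $a$ such that $x$ is positive at $a$ and at all its prefixes. This is a fence containing $\varnothing$. We claim that the functions of Lemma \ref{lem.fence} satisfy $x_t\geq1_\cK x$. This is clear for $t=0$. If $a\in\cK$, then $1_\cK x$ and $x$ agree at every history $al$, so by induction
\[
x_{t+1}(a)=\Phi x_t(a)\geq\Phi(1_\cK x)(a)=\Phi x(a)\geq x(a).
\]
This proves the claim. Therefore $x(\varnothing)\leq x^\cK(\varnothing)=\PP(E^\cK)\leq\beta(W)$.

This argument, including the two lemmas, applies equally to Player II. The only change is that the winner at a terminal node is given by the complementary Borel function of the history and the mark. His operator is $x\mapsto1-\Phi(1-x)$, and he wins the infinite plays with labels outside $W$. So his lower functions are exactly the functions $1-y$ with $y$ an upper function. By determinacy he wins with probability $1-\beta(W)$, which gives the second equality.
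\end{proof}

To recover \cite[Theorem 4.6]{FPS}, let $\Lambda$ be a single point and $g\equiv\infty$. Histories are then integers, and $\Phi x(n)=\psi(x(n+1))$ with $\psi(s)=p(\gamma\geq k,\xi=0)+F(s)$. Every lower function satisfies $x(0)\leq\psi^n(1)$, and the iterates $\psi^n(1)$ decrease to the largest fixed point of $\psi$. That fixed point, viewed as a constant function, is a lower function. So $1-\beta(k)$ is the least fixed point of $1-\psi(1-s)$, which is the value generating function of \cite{FPS}.

The next theorem turns the characterization into an explicit estimate. The labels need not be independent.

\begin{thm}\label{thm.con}
Let $W\subseteq\Lambda^\N$ be Borel. Suppose that there are constants $0<\delta<1$ and $1\leq M<\infty$ such that, for $\mu$-almost every $l$,
\[
r(l)\leq(1-\delta)\,d(l)<\infty\qquad\text{and}\qquad\E(\xi_\I^2\mid\lambda=l)\leq M\,d(l).
\]
Then
\[
\frac1M\Con(W)\ \leq\ \pi_\I(W)\ \leq\ \beta(W)\ \leq\ \Big(1+\frac1\delta\Big)\Con(W).
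\]
The last inequality uses only the first hypothesis.
\end{thm}
\begin{proof}
After changing the conditional distribution on a null set, we may assume that the hypotheses hold for every $l$.

\textsc{The upper bound}: Lemma \ref{lem.F}(i), applied to the conditional distribution, gives
\begin{equation}\label{eq.quad}
F_l(s)\leq d(l)\,s\,(1-\delta s).
\end{equation}
Let $x$ be a lower function with $x(\varnothing)>0$. Generate a random sequence $z$ as follows. At a history $a$ with $x(a)>0$, draw the next label $l$ with density $F_l(x(al))/\Phi x(a)$ with respect to $\mu$. This is a probability density by \eqref{eq.Phi}. Since $F_l(0)=0$, the new history almost surely has $x>0$ as well.

Let $\nu$ be the law of $z$, and write $s_n=x(z|n)$. Almost surely all $s_n$ are positive. By the definition of a lower function, $\nu(W)=1$. Using $\Phi x\geq x$ and \eqref{eq.quad}, we have $\nu$-almost surely
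\[
\frac{\rho_n(z|n)}{D_n(z)}\leq\prod_{j=1}^n\frac{F_{z_j}(s_j)}{d(z_j)\,s_{j-1}}\leq\frac{s_n}{s_0}\prod_{j=1}^n(1-\delta s_j).
\]
The series $\sum_{n\geq1}\delta s_n\prod_{j=1}^{n-1}(1-\delta s_j)$ telescopes, and its sum is at most $1$. Hence
\[
\cE(\nu)=\int\sum_{n\geq0}\frac{\rho_n}{D_n}\,d\nu\leq1+\frac1{\delta s_0}\leq\frac{1+1/\delta}{s_0}.
\]
Thus $x(\varnothing)\leq(1+1/\delta)\Con(W)$, and Theorem \ref{thm.fixed} gives the bound.

\textsc{The lower bound}: Let $\nu$ have finite energy, and suppose first that it is carried by a compact set $K\subseteq W$. Choose versions of the densities such that $\rho_n$ vanishes where $D_n=0$, and also outside the compact set $K|n$ of length-$n$ prefixes of members of $K$. Put
\[
e_n=\int\frac{\rho_n^2}{D_n}\,d\mu^n,\qquad Z_n=\sum_{h\in T^\I,\ |h|=n}\frac{\rho_n}{D_n}\big(a_\omega(h)\big).
\]
The histories of the nodes of $T^\I$ at depth $n$ have intensity measure $D_n\,d\mu^n$. So $\E Z_n=1$, and the diagonal terms of $Z_n^2$ have expectation $e_n$.

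Now consider a node of $T^\I$ at depth $j-1$, where $1\leq j\leq n$, whose children have history $a\in\Lambda^j$. Given the marks down to that node, the subtrees of its children make independent contributions to $Z_n$, each with mean $\rho_j(a)/D_j(a)$. Grouping pairs of distinct nodes by their last common ancestor, we obtain
\[
\E Z_n^2=e_n+\sum_{j=1}^n\int D_{j-1}(a)\,\E\big(\xi_\I(\xi_\I-1)\mid\lambda=a_j\big)\frac{\rho_j(a)^2}{D_j(a)^2}\,\mu^j(da).
\]
The conditional expectation is at most $(M-1)d(a_j)$. Hence $\E Z_n^2\leq e_n+(M-1)\sum_{j=1}^ne_j\leq M\cE(\nu)$.

By the Cauchy--Schwarz inequality, $\PP(Z_n>0)\geq1/(M\cE(\nu))$. If $Z_n>0$, then $T^\I$ has a node at depth $n$ with history in $K|n$. The latter events decrease in $n$. On their intersection, K\"onig's lemma and the closedness of $K$ give a branch of $T^\I$ with labels in $K$. So $\pi_\I(W)\geq1/(M\cE(\nu))$.

For a general $\nu$ with $\nu(W)=1$, choose compact sets $K\subseteq W$ with $\nu(K)\to1$. Apply the above to $\nu(\cdot\mid K)$, whose energy is at most $\cE(\nu)/\nu(K)^2$.
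\end{proof}

For independent labels we can treat all parameter values, with no moment assumption.

\begin{thm}\label{thm.criterion}
Suppose that the labels are independent. If
\begin{equation}\label{eq.finite}
p(\gamma\geq k,\ \xi=0)\;r^{n-1}\;\mu^n(W\cap\Lambda^n)>0\quad\text{for some }n\geq1
\end{equation}
(with $0^0=1$), then $\beta(W)>0$. Otherwise $\beta(W)=\beta(W\cap\Lambda^\N)$. For Borel $W\subseteq\Lambda^\N$, exactly one of the following four cases applies.
\begin{itemize}
\item[(a)] If $d_\I>1$, then
\[
\pi_\I(W)\leq\beta(W)\leq C\,\pi_\I(W),
\]
where $C<\infty$ depends only on $k$ and the law of $(\iota,\gamma,\xi)$. If in addition $\E\xi_\I^2<\infty$, then
\begin{equation}\label{eq.explicit}
\frac{d_\I}{\E\xi_\I^2}\Con_{d_\I}(W)\leq\pi_\I(W)\leq\beta(W)\leq\frac{2d_\I-1}{d_\I-1}\Con_{d_\I}(W).
\end{equation}
\item[(b)] If $d_\I\leq1$ and $r<1$, then $\beta(W)=0$.
\item[(c)] If $d_\I\leq1<d_\II$ and $r=1$, then $\beta(W)=0$ if and only if there is an $\epsilon>0$ such that
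\begin{equation}\label{eq.thick}
\pi_\II(\Lambda^\N\setminus W_a)\geq\epsilon\quad\text{for every }n\text{ and }\mu^n\text{-almost every }a\in\Lambda^n.
\end{equation}
If $\E\xi_\II^2<\infty$, then $\pi_\II$ may be replaced here by $\Con_{d_\II}$.
\item[(d)] If $d_\I=d_\II=r=1$, then $\beta(W)=\mu^\N(W)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $b_0=0$ and $b_{t+1}=\Phi b_t$. By the recursion used in Lemma \ref{lem.fence}, $b_t(\varnothing)$ is the probability that Player I can force a finite winning play with at most $t$ nodes. We have
\[
b_1(a)=p(\gamma\geq k,\xi=0)\,\mu\{l:al\in W\},\qquad b_{t+1}(a)\geq\int F(b_t(al))\,\mu(dl).
\]
Suppose that \eqref{eq.finite} holds for $n$. If $n\geq2$, then $r>0$, so $F$ is positive on $(0,1]$. By Fubini's theorem and induction on $t=1,\dots,n$, the function $b_t$ is positive on a subset of $\Lambda^{n-t}$ of positive measure. Hence $\beta(W)\geq b_n(\varnothing)>0$. If \eqref{eq.finite} fails, then almost surely none of the countably many finite plays is won by Player I. So the finite sequences can be removed from $W$.

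Now let $W\subseteq\Lambda^\N$. The four cases are mutually exclusive, and they are exhaustive by Lemma \ref{lem.F}(iii).

\textsc{Case (a)}: Take $C$ from Lemma \ref{lem.F}(iv), and let $x$ be a lower function. Then
\[
\frac{x(a)}C\leq\frac1C\int F(x(al))\,\mu(dl)\leq\int A\Big(\frac{x(al)}C\Big)\mu(dl).
\]
Also, $x/C$ has the same zeros as $x$. So $x/C$ is a lower function for $p'$. Theorem \ref{thm.fixed} for $p'$ gives $x(\varnothing)\leq C\pi_\I(W)$, and the same theorem for $p$ gives $\beta(W)\leq C\pi_\I(W)$. The bounds \eqref{eq.explicit} are Theorem \ref{thm.con} with $\delta=1-1/d_\I$ and $M=\E\xi_\I^2/d_\I$.

\textsc{Case (b)}: By Lemma \ref{lem.F}(ii) and $r<1$, we have $F(s)<s$ on $(0,1]$. Every lower function satisfies $x(\varnothing)\leq F^n(1)$ for all $n$, and these iterates tend to $0$.

\textsc{Case (c)}: Here $F(s)<s$ on $(0,1)$, by Lemma \ref{lem.F}(ii) and (iii). There are no terminal nodes, so case (a) applies with the players exchanged. With a constant $C$ that does not depend on $a$, it gives
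\begin{equation}\label{eq.dual}
\pi_\II(\Lambda^\N\setminus W_a)\leq1-\beta(W_a)\leq C\,\pi_\II(\Lambda^\N\setminus W_a).
\end{equation}

Suppose that \eqref{eq.thick} holds, and let $x$ be a lower function. Theorem \ref{thm.fixed} for $W_a$, together with \eqref{eq.dual}, gives $x(a)\leq\beta(W_a)\leq1-\epsilon$ for $\mu^n$-almost every $a$. Applying $x\leq\Phi x$ a total of $n$ times, with Fubini's theorem, we obtain $x(\varnothing)\leq F^n(1-\epsilon)$. This tends to $0$, so $\beta(W)=0$.

Conversely, suppose that $\beta(W)=0$. By Theorem \ref{thm.fixed} there are upper functions $y_m$ with $y_m(\varnothing)\to0$. They satisfy
\[
\int F(y_m)\,d\mu^{n+1}\leq\int y_m\,d\mu^n .
\]
Since $F$ is non-decreasing and positive on $(0,1]$, induction on $n$ shows that $\int y_m\,d\mu^n\to0$ as $m\to\infty$. Hence $\beta(W_a)\leq\inf_my_m(a)=0$ for $\mu^n$-almost every $a$. By \eqref{eq.dual}, condition \eqref{eq.thick} holds with $\epsilon=1/C$. The last assertion of (c) follows from \eqref{eq.explicit} for Player II.

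\textsc{Case (d)}: Here $F$ is the identity. A lower function therefore satisfies $x(\varnothing)\leq\int x(z|n)\,\mu^\N(dz)$ for all $n$, and $\limsup_nx(z|n)\leq1_W(z)$. Fatou's lemma gives $x(\varnothing)\leq\mu^\N(W)$. In the same way, every upper function has $y(\varnothing)\geq\mu^\N(W)$. Now apply Theorem \ref{thm.fixed}.
\end{proof}

To recover \cite[Theorem 4.7]{FPS}, take $g\equiv\infty$. Then \eqref{eq.finite} fails exactly when $p(\gamma\geq k,\xi=0)=0$, and in that case $r=1-p(\gamma<k)$. For $W=\Lambda^\N$ the probability $\beta(W)$ is positive in case (a), since $T^\I$ is supercritical. It is also positive in cases (c) and (d). So $\beta(k)=0$ if and only if $p(\gamma\geq k,\xi=0)=0$, $p(\gamma<k)>0$ and $d_\I\leq1$.

\section{Corollaries}\label{sec.cor}
In this section the labels are independent, and $g$ is \emph{shift-invariant}: $g(z_1,z_2,\dots)=g(z_2,z_3,\dots)$ on $\Lambda^\N$. Suppose that $p(\gamma\geq k,\xi=0)=0$. Then Player I can win only infinite plays, and her winning set is the same in every subgame. Conditioning on the root gives
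\begin{equation}\label{eq.fp}
\beta(k)=F(\beta(k)).
\end{equation}
This equation may have several solutions. Theorem \ref{thm.criterion} selects the right one.

\subsection{Games without terminal nodes}
Suppose that $\xi\geq1$ and $\gamma=2$ almost surely, and that $0\leq g\leq1$. The payoff is then $g$. For $0<k\leq2$ we have $r=1$, and $F$, $d_i$ and $\pi_i$ do not depend on $k$. When $d_\I>1$, respectively $d_\II>1$, define
\[
k_\I=\sup\{c:\pi_\I(\{g\geq c\})>0\},\qquad k_\II=\inf\{c:\pi_\II(\{g\leq c\})>0\}.
\]
If $\E\xi_i^2<\infty$, then by \eqref{eq.explicit} we may replace $\pi_i$ by $\Con_{d_i}$. In that case $k_i$ depends on the offspring law only through $d_i$.

\begin{cor}\label{cor.shift}
Under these assumptions:
\begin{itemize}
\item[(i)] If $d_\I>1$ and $d_\II>1$, then $F$ has a unique fixed point $s^*$ in $(0,1)$, and $k_\II\leq k_\I$. The law of $v$ puts mass $s^*$ on $k_\I$ and mass $1-s^*$ on $k_\II$.
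\item[(ii)] If $d_i>1$ for exactly one player $i$, then $v=k_i$ almost surely.
\item[(iii)] Otherwise $v$ almost surely equals the constant that $g$ takes $\mu^\N$-almost everywhere.
\end{itemize}
\end{cor}
\begin{proof}
If $d_\I>1$, Theorem \ref{thm.criterion}(a) shows that $\beta(k)>0$ for $0<k<k_\I$ and $\beta(k)=0$ for $k>k_\I$. If $d_\II>1$, the same statement for Player II shows that $\beta(k)=1$ for $0<k<k_\II$ and $\beta(k)<1$ for $k>k_\II$.

In case (i) these facts force $k_\II\leq k_\I$. Lemma \ref{lem.F}(i), applied to both players, gives $F(s)>s$ near $0$ and $F(s)<s$ near $1$. So $F$ has a fixed point $s^*\in(0,1)$. It is unique, because the convex function $F(s)/s$ would be at least $1$ to the right of two such points. By \eqref{eq.fp}, $\beta(k)=s^*$ for $k_\II<k<k_\I$.

In case (ii), Lemma \ref{lem.F}(ii) applied to the other player shows that $F$ has no fixed point in $(0,1)$. So $\beta(k)\in\{0,1\}$ for every $k$.

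Case (iii) follows from Theorem \ref{thm.criterion}(d) and Kolmogorov's zero-one law.
\end{proof}

For finite-horizon sums with bounded offspring and a continuous, compactly supported reward density, \cite{KRZ} show that the value forms tight clusters whose weights are determined by the fixed points of the recursion. They also note that the value is distributed as a random walk when the recursion is the identity. Corollary \ref{cor.shift} and Theorem \ref{thm.criterion}(d) are counterparts of these facts for general payoffs of infinite games.

\subsection{The long-run average}
Keep the assumptions of the previous subsection, and let $\Lambda=[0,1]$. Let
\[
J(c)=\sup_{\theta\in\mathbb R}\Big\{\theta c-\log\int e^{\theta l}\mu(dl)\Big\}
\]
be the Cram\'er rate function of $\mu$.

\begin{cor}\label{cor.mean}
Let $g(z)$ be the lower limit, or the upper limit, of $(z_1+\dots+z_n)/n$. Then Corollary \ref{cor.shift} holds with
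\[
k_\I=\sup\{c:J(c)<\log d_\I\},\qquad k_\II=\inf\{c:J(c)<\log d_\II\}.
\]
\end{cor}
\begin{proof}
Only the one-player quantities remain to be computed. This is the classical calculation of the speed of a branching random walk (see \cite{Biggins,LP}), which we recall. Let $d=d_\I>1$ and $c_+=\sup\{c:J(c)<\log d\}$.

Let $c>c_+$. If $d=\infty$, then $c$ lies above the support of $\mu$. If $d<\infty$, then $J(c)>\log d$, since $J$ is convex and vanishes at the mean of $\mu$. By Chernoff's bound, the expected number of nodes of $T^\I$ at depth $n$ whose history has average at least $c$ is at most $(de^{-J(c)})^n$. This is summable. In either case, almost surely no branch has upper limit greater than $c$.

Let $c<c_+$. By Cram\'er's theorem there is an $n$ with $d^n\mu^n(z_1+\dots+z_n>cn)>1$. Consider the nodes of $T^\I$ at depths divisible by $n$ whose histories have average greater than $c$ on each successive block of length $n$. They form a supercritical Galton--Watson process. When it survives, some branch has lower limit at least $c$.

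Thus $k_\I=c_+$ for both payoffs. The formula for $k_\II$ follows on replacing $l$ by $1-l$.
\end{proof}

In Example \ref{exl.mean} we have $F(s)=3qs-3qs^2+s^3$, so $s^*=3q-1$. The rate function there is $J(c)=\log2+c\log c+(1-c)\log(1-c)$.

\subsection{Escape models}
Following \cite{FPS}, call $p$ an \emph{escape model} if $p(\gamma>0,\xi=0)=0$ and $p(\gamma<k)>0$ for all $k>0$. Let $v^0$ be the value of the game with $g$ replaced by $\infty$. Its law is given in \cite{FPS}.

\begin{cor}
In an escape model, $v=\min\{v^0,k^*\}$ almost surely. Here $k^*$ is the supremum of those $k>0$ for which $d_\I>1$ and $\pi_\I(\{g\geq k\})>0$, both computed at level $k$, and $k^*=0$ if there is no such $k$.
\end{cor}
\begin{proof}
Fix $k>0$, and let $\beta^0(k)=\PP(v^0\geq k)$. Both $\beta(k)$ and $\beta^0(k)$ solve \eqref{eq.fp}, and $\beta(k)\leq\beta^0(k)$. The function $F(s)/s$ is convex and equals $r<1$ at $s=1$. So $F$ has at most one positive fixed point, and $\beta(k)\in\{0,\beta^0(k)\}$.

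By Theorem \ref{thm.criterion}(a) and (b), and since $\beta$ is non-increasing, $\beta(k)$ is positive for $k<k^*$ and zero for $k>k^*$. Hence $v$ and $\min\{v^0,k^*\}$ have the same law. As $v\leq\min\{v^0,k^*\}$ almost surely, they coincide almost surely.
\end{proof}

\section{Discussion and open questions}\label{sec.disc}
\subsection{On the boundary condition}
In the definition of a lower function, eventual vanishing cannot be weakened to convergence to zero. Let Player I control every node of the binary tree, with $\gamma\geq k$ everywhere, and let $W$ be empty. Then $\beta(W)=0$. Yet $x(a)=1-2^{-2^{-n}}$ for $a\in\Lambda^n$ satisfies $x=\Phi x$, tends to $0$ along every sequence, and has $x(\varnothing)=\frac12$.

\subsection{On the variance}
The lower bound in \eqref{eq.explicit} needs a finite variance already for one player. A result of Pemantle, stated as Theorem 1.2 in \cite{PP95}, shows that infinite variance changes the sets a Galton--Watson tree can hit. Theorem \ref{thm.criterion}(a) holds regardless of the variance, so the second player adds no further obstruction.

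\subsection{On dependent labels}
Theorem \ref{thm.criterion}(a) fails for general dependent labels. Take the ternary tree with $\gamma\geq k$ everywhere and $p(\iota=\I)=q\in(\frac13,1)$, so that $d_\I>1$. Let $\lambda=\iota$, and let $W$ consist of the sequences in which $\II$ occurs infinitely often. Player I wins almost surely by always choosing the first child, but $\pi_\I(W)=0$. The first hypothesis of Theorem \ref{thm.con} fails too, since $d(\II)=0$ and $r(\II)=1$.

Theorem \ref{thm.fixed} still characterizes $\beta(W)$ in such models. We do not have an explicit positivity test for dependent labels outside the hypotheses of Theorem \ref{thm.con}. It would be interesting to find the largest class of primitive distributions for which $\beta$ and $\pi_\I$ have the same null sets.

\end{document}
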